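\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\def\CC{\mathbb{C}}
\def\EE{\mathbb{E}}
\def\Oo{\mathcal{O}}
\def\al{\alpha}
\def\be{\beta}
\def\sg{\sigma}
\def\el{\mathrm{el}}
\def\op{\mathrm{op}}
\def\Iso{\mathrm{Iso}}
\def\End{\mathrm{End}}
\def\inert{\rightarrowtail}

\begin{document}

\setcounter{tocdepth}{1}

\title{The plus construction and the associative law}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}Berger attaches to each unital hypermoment category $\CC$ a notion of $\CC$-operad and a category of trees $\CC^+$, and identifies $\CC$-operads with $\CC^+$-monoids. We deduce this identification from the general associative law. Each $\CC$-collection has an endomorphism operad in sets, and the two structures are the two usual descriptions of a monoid in that operad: by a unit and a binary product, or by products of all arities.

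We also prove directly that $\CC$-operads are monadic over $\CC$-collections, using neither the plus construction nor Berger's extensionality hypothesis. The first theorem requires two amendments to the original definitions, and an appendix shows why.\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Why can the operations of an operad be composed along any tree? For an ordinary monoid the corresponding fact is the general associative law: a unit and an associative binary product determine compatible products of all arities. The purpose of this note is to show that the same law answers the question for operads over any \emph{unital hypermoment category} $\CC$ in the sense of Berger \cite{Be}. These include symmetric operads, non-symmetric operads and $n$-operads.

The article \cite{Be} contains two theorems. The central one \cite[Theorem 3.6]{Be} identifies $\CC$-operads with monoids over the \emph{plus construction} $\CC^+$, a category of trees modelled on an idea of Baez-Dolan \cite{BD}. The other \cite[Theorem 3.18]{Be} says that $\CC$-operads are monadic over $\CC$-collections when $\CC$ is strongly extensional. We prove both from the definitions, and use no result of \cite{Be}.

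For the first theorem, Berger reads off the operad axioms from diagrams of small trees. For the converse he appeals to the fact that simplicial nerves are determined by their $3$-skeleton. We observe instead that the natural ways of composing a collection $\Oo$ along trees with $n$ levels form a set $\End_\Oo(n)$, and that these sets form a non-symmetric operad. Both structures then become lists of elements subject to equations.

\begin{center}\begin{tabular}{|c|c|c|}
\hline structure on $\Oo$ & elements of $\End_\Oo$ & equations\\
\hline $\CC$-operad & $\eta,\ \mu$ & $\mu(\eta,1)=1=\mu(1,\eta),\quad\mu(\mu,1)=\mu(1,\mu)$\\
\hline $\CC^+$-monoid & $m_0,m_1,m_2,\dots$ & $m_1=1,\quad m_k(m_{n_1},\dots,m_{n_k})=m_{n_1+\cdots+n_k}$\\
\hline\end{tabular}\end{center}\vspace{1ex}

\noindent The two rows are equivalent by the usual induction, in which $\CC$ no longer appears. The argument works in any symmetric monoidal category, and requires neither colimits nor a presentation of $\CC^+$ by generators and relations.

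The closest precedent for this method is due to Ching \cite{C}. He treats symmetric operads in a cocomplete category as monoids for an oplax composition product, defined by colimits over chains of finite sets, and proves an associative law for such monoids. In that case $\End_\Oo$ is the endomorphism operad of $\Oo$ in the multicategory of \cite[Remark 1.4]{C}, cf.\ Leinster \cite[2.1.11]{Le}. Working with the maps alone spares us the construction of the product and its coherence. Lack \cite{La} gives a related description of operads over operadic categories, and the idea of a monoid graded by the arrows of a category goes back to B\'enabou \cite{Bn}. Comparisons between operads and Segal presheaves on trees have also been obtained by Barwick \cite{Ba}, Kern \cite{K} and Blom-Loubaton-Ruit \cite{BLR}. They concern $\infty$-operads and use $\infty$-categorical methods.

Berger's proof of monadicity passes through the first theorem and through insertion, stretching and contraction of trees. We only use that each operad axiom mentions each of its variables exactly once on either side. Free operads can then be built from terms, and the extensionality hypothesis disappears. This technique is standard universal algebra and we claim no novelty for it. General monadicity theorems of the same kind are due to Getzler \cite{G} and Kaufmann-Ward \cite{KW}.

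With the definitions exactly as printed in \cite{Be}, the first theorem is false, and we amend them in two places. We allow objects of cardinality zero at every positive level of a tree, and we read the equivariance axiom as naturality with respect to isomorphisms. No hypothesis on $\CC$ is added. Our proof of monadicity applies to the printed definitions as well.\vspace{1ex}

The text is organised as follows.\vspace{1ex}

Section 1 recalls the definitions, constructs $\End_\Oo$ and establishes the first row of the table.

Section 2 establishes the second row and deduces the equivalence between $\CC$-operads and $\CC^+$-monoids.

Section 3 proves monadicity. It depends only on the definition of a $\CC$-operad.

Appendix \ref{conventions} shows that both amendments are needed. It also proves the first theorem for Berger's smaller class of trees when all active morphisms between objects of cardinality zero are invertible.

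\section{Chains and operations}

This section contains the one construction on which the comparison rests. We fix a symmetric monoidal category $(\EE,\otimes,I)$ and suppress its constraints, so that tensor products may be indexed by finite sets. \emph{Essentially unique} always means unique up to a unique compatible isomorphism.

\subsection{Hypermoment categories}The objects of Segal's category $\Gamma$ are the sets $\underline{n}=\{1,\dots,n\}$, $n\geq0$. A morphism $\underline{m}\to\underline{n}$ is a family of $m$ pairwise disjoint subsets of $\underline{n}$. It is active if they cover $\underline{n}$, and inert if they are singletons.

\begin{dfn}[{\cite[Definition 3.1]{Be}}]Let $\CC$ be a category with two subcategories containing all isomorphisms, whose morphisms are called \emph{active} and \emph{inert}, and with a functor $\gamma:\CC\to\Gamma$ preserving both classes. A \emph{unit} is an object $U$ with $\gamma(U)=\underline{1}$ such that every active morphism into $U$ has exactly one inert section. We call $\CC$ a \emph{unital hypermoment category} if
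\begin{itemize}
\item[(H0)]each morphism factors essentially uniquely as an active morphism followed by an inert one;
\item[(H1)]each inert $\underline{1}\to\gamma(A)$ lifts to an essentially unique inert morphism from a unit to $A$;
\item[(H2)]each object is the target of an essentially unique active morphism from a unit.
\end{itemize}\end{dfn}

We fix such a $\CC$. We write $\el(A)$ for the set $\gamma(A)$, and $U_\al\inert A$ for the inert lift of $\al\in\el(A)$.

A \emph{chain} of length $n\geq0$ is a functor $a:[n]\to\CC_{act}$, that is, a string $(f_1,\dots,f_n)$ of active morphisms $f_i:A_{i-1}\to A_i$. Its composite $\bar a:A_0\to A_n$ is a chain of length one, and is an identity if $n=0$. A \emph{tree} is a chain starting at a unit, and a \emph{corolla} is a tree of length one. An \emph{embedding} of chains is a natural transformation with inert components. A \emph{fibre} of $a$ is a tree with an embedding into $a$.

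\begin{lma}\label{fibres}Let $a$ be a chain.
\begin{itemize}
\item[(i)]Each inert $j_0:A'_0\inert A_0$ extends essentially uniquely to an embedding $j:a'\to a$, the \emph{restriction} of $a$ along $j_0$. In particular, $a$ has an essentially unique fibre $a_\al$ over each $\al\in\el(A_0)$.
\item[(ii)]For each $i$, the fibres induce a bijection $\coprod_\al\el(a_\al(i))\cong\el(A_i)$.
\end{itemize}\end{lma}

\begin{proof}(i) Use (H0) to factor $f_1j_0=j_1f_1'$, then $f_2j_1=j_2f_2'$, and so on. The last statement follows by (H1).

(ii) The composites $U_\al\to a_\al(i)\inert A_i$ and $U_\al\inert A_0\to A_i$ agree. Applying $\gamma$, we see that $\el(a_\al(i))$ is mapped bijectively onto the subset which $\gamma(f_i\cdots f_1)$ assigns to $\al$. These subsets are disjoint, and they cover $\el(A_i)$ since $f_i\cdots f_1$ is active.\end{proof}

\subsection{Operads and monoids}A \emph{collection} is a functor $\Oo:\Iso(\CC)\to\EE$ on the groupoid of isomorphisms of $\CC$. We evaluate it on a corolla $c:U\to B$, on an active morphism $f:A\to B$ and on a chain $a$ by
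$$\Oo(c)=\Oo(B),\qquad\Oo(f)=\bigotimes_{\al\in\el(A)}\Oo(f_\al),\qquad\Oo(a)=\Oo(f_1)\otimes\cdots\otimes\Oo(f_n),$$
where a tree is always taken to be its own fibre. Thus $\Oo(a)$ has one factor $\Oo(c_v)$ for each \emph{vertex} of $a$, a vertex being a pair $v=(i,\be)$ with $1\leq i\leq n$ and $\be\in\el(A_{i-1})$, and $c_v$ the corolla $(f_i)_\be$.

An embedding induces an injection on vertices and, by Lemma \ref{fibres}i, unique isomorphisms between the corresponding corollas. Hence $\Oo(a)$ is functorial in isomorphisms of chains, and Lemma \ref{fibres}ii gives an identification
\begin{equation}\label{split}\Oo(a)=\bigotimes_{\al\in\el(A_0)}\Oo(a_\al).\end{equation}
It matches the factors belonging to the same vertex of $a$. Since the isomorphisms of corollas involved are unique, such identifications are compatible with each other and with any change of chosen fibres. This is why we write them as equalities.

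\begin{dfn}[{cf.\ \cite[Definition 2.10]{Be}}]\label{operad}A \emph{$\CC$-operad} is a collection $\Oo$ with maps $\eta_U:I\to\Oo(U)$ for all units $U$, and $\mu_f:\Oo(A)\otimes\Oo(f)\to\Oo(B)$ for all active $f:A\to B$, subject to the following axioms.
\begin{itemize}
\item[(i)]\emph{Units.} For each corolla $c:U\to A$, both $\mu_c(\eta_U\otimes1)$ and $\mu_{1_A}(1\otimes\bigotimes_\al\eta_{U_\al})$ are the identity of $\Oo(A)$.
\item[(ii)]\emph{Associativity.} For each chain $(f,g)$, with fibres $(f_\al,g^\al)$, one has
$$\mu_g(\mu_f\otimes1)=\mu_{gf}\Big(1\otimes\bigotimes\nolimits_\al\mu_{g^\al}\Big).$$
\item[(iii)]\emph{Equivariance.} For isomorphisms $\sg,\rho$ and active $f,f'$ with $\rho f=f'\sg$, one has $\Oo(\rho)\mu_f=\mu_{f'}(\Oo(\sg)\otimes\Oo(\sg,\rho))$.
\end{itemize}
A morphism of $\,\CC$-operads is a map of collections which preserves $\eta$ and $\mu$.\end{dfn}

The $\eta_U$ are natural as well. Indeed, for an isomorphism $\sg:U\to U'$ of units, $\Oo(\sg)$ carries the product $\mu_{1_U}$ to $\mu_{1_{U'}}$ by (iii), and therefore preserves their two-sided units.

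\begin{dfn}[{cf.\ \cite[Section 2.3]{Be}}]\label{monoid}A \emph{$\CC$-monoid} is a functor $X:\CC_{act}^\op\to\EE$ such that, for each object $A$ and each active $f:A\to B$ with fibres $f_\al:U_\al\to B_\al$,
$$X(A)=\bigotimes_{\al\in\el(A)}X(U_\al)\qquad\text{and}\qquad X(f)=\bigotimes_{\al\in\el(A)}X(f_\al).$$
Here $X(B)$ is identified with $\bigotimes_\al X(B_\al)$ by Lemma \ref{fibres}ii and \emph{(H1)}. A morphism of $\,\CC$-monoids is a natural transformation $u$ with $u_A=\bigotimes_\al u_{U_\al}$.\end{dfn}

\subsection{The endomorphism operad}

\begin{dfn}An \emph{$n$-ary operation} on a collection $\Oo$ is a family of maps $p_t:\Oo(t)\to\Oo(\bar t\,)$, indexed by the trees $t$ of length $n$ and natural in their isomorphisms. We denote the set of these operations by $\End_\Oo(n)$.\end{dfn}

If $\CC$ is large, this set may be large too, which does not affect the argument. By (\ref{split}), an operation extends naturally to all chains of length $n$:
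$$p_a=\bigotimes\nolimits_\al p_{a_\al}:\Oo(a)\longrightarrow\Oo(\bar a).$$

Let $p$ be a $k$-ary operation, and let $q^1,\dots,q^k$ have arities $n_1,\dots,n_k$. Cut each chain $a$ of length $n_1+\cdots+n_k$ into consecutive \emph{blocks} $a^1,\dots,a^k$ of these lengths, and put $s=(\bar a^1,\dots,\bar a^k)$. We define the operation $p(q^1,\dots,q^k)$ on \emph{trees} $a$ by
\begin{equation}\label{subst}p(q^1,\dots,q^k)_a=p_s\circ(q^1_{a^1}\otimes\cdots\otimes q^k_{a^k}).\end{equation}

\begin{lma}\label{key}Formula (\ref{subst}) holds for all chains $a$. Consequently $\End_\Oo$ is a non-symmetric operad in sets: substitution is associative, and the family of identity maps is a unit $1\in\End_\Oo(1)$.\end{lma}

\begin{proof}Cut each fibre $a_\al$ into blocks $b^1_\al,\dots,b^k_\al$. Since $b^i_\al$ embeds into $a^i$, its fibres are fibres of $a^i$. By Lemma \ref{fibres}ii each fibre of $a^i$ arises exactly once in this way. Moreover, the trees $s_\al=(\bar b^1_\al,\dots,\bar b^k_\al)$ embed into $s$ and are its fibres. Therefore
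$$q^i_{a^i}=\bigotimes\nolimits_\al q^i_{b^i_\al}\qquad\text{and}\qquad p_s=\bigotimes\nolimits_\al p_{s_\al}.$$
So (\ref{subst}) for $a$ is the tensor product of the formulas (\ref{subst}) for the trees $a_\al$.

We may thus expand a double substitution by applying (\ref{subst}) to the blocks as well. Both bracketings give the same composite $p\circ\bigotimes_iq^i\circ\bigotimes_{i,j}r^{ij}$. The unit laws are immediate.\end{proof}

\begin{prp}\label{biased}The $\CC$-operad structures on a collection $\Oo$ correspond bijectively to the pairs $\eta\in\End_\Oo(0)$, $\mu\in\End_\Oo(2)$ such that
\begin{equation}\label{ass}\mu(\eta,1)=1=\mu(1,\eta),\qquad\mu(\mu,1)=\mu(1,\mu).\end{equation}\end{prp}

\begin{proof}A tree of length zero is a unit, so a nullary operation is a natural family $\eta_U:I\to\Oo(U)$. By (H2), the functor $(c,f)\mapsto f$ is an equivalence from the groupoid of trees of length two to that of chains of length one. Hence a binary operation is a family $\mu_f=\mu_{(c,f)}$ satisfying the equivariance axiom.

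By (\ref{subst}), the values of $\mu(\eta,1)$ and $\mu(1,\eta)$ at a corolla are the two maps in the unit axiom. The values of $\mu(\mu,1)$ and $\mu(1,\mu)$ at a tree $(c,f,g)$ are the two sides of the associativity axiom, and every $(f,g)$ occurs by (H2).\end{proof}

The next lemma is the classical general associative law, cf.\ \cite[VII.3]{ML} and \cite[Proposition 3.4]{C}.

\begin{lma}\label{law}In a non-symmetric operad in sets, each pair $m_0=\eta$, $m_2=\mu$ satisfying (\ref{ass}) extends uniquely to a sequence of elements $m_n$ of arity $n$ such that
\begin{equation}\label{gen}m_1=1,\qquad m_k(m_{n_1},\dots,m_{n_k})=m_{n_1+\cdots+n_k}\qquad(k,n_i\geq0).\end{equation}
Every sequence satisfying (\ref{gen}) arises in this way.\end{lma}

\begin{proof}The equations (\ref{gen}) imply (\ref{ass}) as well as the recursion $m_{n+1}=\mu(m_n,1)$. Conversely, assume (\ref{ass}) and define $m_n$ by this recursion from $m_0=\eta$. Then $m_1=1$ and $m_2=\mu$. We have $\mu(m_l,m_0)=m_l$ and
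$$\mu(m_l,m_{n+1})=\mu(m_l,\mu(m_n,1))=\mu(\mu(m_l,m_n),1),$$
whence $\mu(m_l,m_n)=m_{l+n}$ by induction on $n$. Now (\ref{gen}) follows by induction on $k$, because $m_{k+1}(m_{n_1},\dots,m_{n_{k+1}})=\mu(m_k(m_{n_1},\dots,m_{n_k}),m_{n_{k+1}})$.\end{proof}

\section{The plus construction}

We first describe $\CC^+$ and check that Definition \ref{monoid} applies to it. Its active morphisms cut trees into blocks, and functoriality with respect to them will turn out to be equation (\ref{gen}).

\subsection{The category of trees}A map in the simplex category $\Delta$ is called active if it preserves both endpoints, and inert if it is the inclusion of an interval.

\begin{dfn}[{cf.\ \cite[Definition 3.4]{Be}}]The objects of $\,\CC^+$ are the trees. A morphism $s\to t$ between trees of lengths $k$ and $n$ is a pair $(\phi,j)$, where $\phi:[k]\to[n]$ is a map in $\Delta$ and $j:s\to t\phi$ an embedding. It is \emph{inert} if $\phi$ is inert. It is \emph{active} if $\phi$ is active and $j$ is invertible.\end{dfn}

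An active morphism is uniquely an isomorphism $j$ followed by a \emph{cut} $(\phi,1):t\phi\to t$. Here $\phi$ cuts $t$ into blocks $a^1,\dots,a^k$ of lengths $\phi(i)-\phi(i-1)$, and $t\phi=(\bar a^1,\dots,\bar a^k)$. We denote the cut with a single block by $\kappa_t:\bar t\to t$.

\begin{lma}\label{plus}The category $\CC^+$ is a unital hypermoment category, whose units are the corollas and in which $\el(t)$ is the set of vertices of $t$. The fibre of a cut at the vertex $(i,\be)$ is $\kappa_{(a^i)_\be}$.\end{lma}

\begin{proof}Let $h=(\phi,j):s\to t$. The map $\phi$ is uniquely an active map $\phi'$ followed by the inclusion of an interval. In a factorisation of $h$, the middle tree $t'$ must be the restriction along $j_0$ of the part of $t$ over this interval. For this $t'$, both $s$ and $t'\phi'$ are restrictions of $t\phi$ along $j_0$. So Lemma \ref{fibres}i gives (H0), and also the last assertion.

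The inert morphisms from corollas to $s$ are, up to unique isomorphism, the vertices $c_v\inert s$. Let $t_v$ be the middle tree of $c_v\inert s\to t$. Having numbered the vertices of each tree, let $\gamma(h)$ assign to $v$ the set of vertices of $t_v$. This is an injection for inert $h$, and a partition for active $h$ by Lemma \ref{fibres}ii. Given a further morphism $t\to r$, the induced morphism $t_v\to r_v$ is active, so the vertices of $r_v$ are those of the $r_w$ with $w$ a vertex of $t_v$. Thus $\gamma$ is a functor to $\Gamma$.

For an active morphism onto a corolla, $\phi$ jumps exactly once, and the inclusion of this step gives the only inert section. So corollas are units. If conversely $t$ is a unit, then $\kappa_t$ has an inert section, so $t$ has length at most one; since it has a vertex, it is a corolla. Now the vertices give (H1) and the morphisms $\kappa_t$ give (H2).\end{proof}

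\subsection{Operads as monoids}We say that a $\CC^+$-monoid $X$ \emph{lies over} a collection $\Oo$ if $X(c)=\Oo(c)$ and $X(j)=\Oo(j)^{-1}$ for all corollas $c$ and all isomorphisms $j$ between corollas.

\begin{prp}\label{unbiased}The $\CC^+$-monoids $X$ over $\Oo$ correspond bijectively to the sequences $m_n\in\End_\Oo(n)$ satisfying (\ref{gen}). The value of $m_n$ at a tree $t$ is $m_t=X(\kappa_t)$.\end{prp}

\begin{proof}Let $X$ lie over $\Oo$. By Definition \ref{monoid} we have $X(t)=\Oo(t)$ and $X(j)=\Oo(j)^{-1}$ for all trees and their isomorphisms. Since $\kappa_t$ is natural in isomorphisms, the $m_n$ are operations, and $m_1=1$. By Lemma \ref{plus}, the value of $X$ at a cut is $\bigotimes_{i,\be}m_{(a^i)_\be}$. Hence $X$ is determined by the $m_n$:
\begin{equation}\label{nerve}X(\phi,j)=\Oo(j)^{-1}\circ(m_{a^1}\otimes\cdots\otimes m_{a^k}).\end{equation}

Conversely, take any operations $m_n$ with $m_1=1$, and define $X$ by $X(t)=\Oo(t)$ and (\ref{nerve}). Then $X(\kappa_t)=m_t$, and $X$ preserves identities. It satisfies the formulas of Definition \ref{monoid}, because both maps composed in (\ref{nerve}) are tensor products over the vertices of $t\phi$. It remains to see that $X$ preserves composition if and only if (\ref{gen}) holds.

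By naturality of the $m_n$ we can move isomorphisms past cuts, so only composites of two cuts $t\phi\psi\to t\phi\to t$ have to be considered. Each block $b$ of the composite cut consists of consecutive blocks of $\phi$, say of lengths $n_1,\dots,n_l$. By Lemma \ref{key},
$$X(\psi,1)\,X(\phi,1)=\bigotimes\nolimits_b m_l(m_{n_1},\dots,m_{n_l})_b,\qquad\text{whereas}\qquad X(\phi\psi,1)=\bigotimes\nolimits_b m_b.$$
These maps agree if (\ref{gen}) holds. When there is a single block $b=t$, their equality is (\ref{gen}) evaluated at $t$.\end{proof}

\begin{thm}\label{main}Let $\CC$ be a unital hypermoment category and $\EE$ a symmetric monoidal category. Then $\CC$-operads in $\EE$ and $\CC^+$-monoids in $\EE$ form equivalent categories.\end{thm}

\begin{proof}Proposition \ref{biased}, Lemma \ref{law} and Proposition \ref{unbiased} give a bijection between the $\CC$-operad structures on $\Oo$ and the $\CC^+$-monoids over $\Oo$.

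By (H2), taking targets is an equivalence from the groupoid of corollas to $\Iso(\CC)$. By transport of structure, every $\CC^+$-monoid is therefore isomorphic to one lying over a collection. For the same reason, and by (\ref{nerve}), a morphism between two such monoids amounts to a map of collections commuting with all $m_n$. A map of collections which commutes with given operations also commutes with their substitutions (\ref{subst}). So it commutes with all $m_n$ precisely when it commutes with $\eta$ and $\mu$, that is, when it is a morphism of $\CC$-operads.\end{proof}

\section{Monadicity}

In this section $\CC$ is small, as is implicit in \cite{Be}, where free operads are colimits indexed by trees. We construct free operads from terms and then apply Beck's theorem \cite[VI.7]{ML}: a functor with a left adjoint is monadic if it creates coequalisers of those parallel pairs whose image has a split coequaliser.

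\begin{thm}\label{monadicity}Let $\CC$ be a small unital hypermoment category. Let $\EE$ be cocomplete, and assume that $\otimes$ preserves colimits in each variable, as it does when $\EE$ is closed. Then $\CC$-operads in $\EE$ are monadic over $\CC$-collections.\end{thm}

\begin{proof}An operad is a family of objects $\Oo(A)$ with one structure map
$$\omega_\Oo:\Oo(A_1)\otimes\cdots\otimes\Oo(A_n)\longrightarrow\Oo(B)$$
for each \emph{symbol} $\omega$, the symbols being the $\eta_U$, the $\mu_f$ and the isomorphisms $\sg$ of $\CC$. Each axiom, including functoriality in $\sg$, is an equation $l=r$ between two composites of symbols which use the same inputs, each exactly once, possibly in a different order. This is all we shall use.

\emph{The left adjoint.} Let $X$ be a collection. We define \emph{terms} $w$ and objects $X_w$ inductively. For each object $A$ there is a term $[A]$ of type $A$, with $X_{[A]}=X(A)$. For $\omega$ as above and terms $w_i$ of type $A_i$ there is a term $w=\omega(w_1,\dots,w_n)$ of type $B$, with $X_w=\bigotimes_iX_{w_i}$. Next we generate \emph{moves} $w\to w'$, each carrying a map $X_w\to X_{w'}$, by three rules:
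\begin{itemize}
\item[(a)]for $\sg:A\cong B$ there is a move $\sg([A])\to[B]$, carrying $X(\sg)$;
\item[(b)]for each axiom $l=r$ and terms $w_i$ of the appropriate types there is a move $l(w_1,\dots,w_n)\to r(w_1,\dots,w_n)$, carrying the permutation of the $X_{w_i}$;
\item[(c)]a move $w_i\to w_i'$ gives a move $\omega(\dots,w_i,\dots)\to\omega(\dots,w'_i,\dots)$, carrying the given map tensored with identities.
\end{itemize}
Let $F(B)$ be the colimit of the diagram formed by the terms of type $B$ and their moves, with coprojections $\iota_w:X_w\to F(B)$.

By the hypothesis on $\otimes$, a map out of $\bigotimes_iF(A_i)$ is a family of maps out of the $\bigotimes_iX_{w_i}$ compatible with the moves in each variable. By (c) there are thus unique maps $\omega_F$ with
$$\omega_F\circ(\iota_{w_1}\otimes\cdots\otimes\iota_{w_n})=\iota_{\omega(w_1,\dots,w_n)}.$$
The same formula follows for composites of symbols, so $F$ is an operad by (b). The $\iota_{[A]}$ form a map of collections $X\to F$ by (a).

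Let $u:X\to\Oo$ be a map of collections to an operad. An operad map $F\to\Oo$ extending $u$ must have the components $u_w:X_w\to\Oo(B)$ defined by
$$u_{[A]}=u_A,\qquad u_{\omega(w_1,\dots,w_n)}=\omega_\Oo\circ(u_{w_1}\otimes\cdots\otimes u_{w_n}).$$
These respect the moves (a) because $u$ is natural, the moves (b) because $\Oo$ is an operad, and the moves (c) by induction. So they define a map $F\to\Oo$, which preserves each $\omega$ by construction. Hence $F$ is the free operad on $X$.

\emph{Beck's condition.} Let $\Oo'\rightrightarrows\Oo$ be operad maps with a split coequaliser $q:\Oo\to Q$ in collections. Every functor preserves split coequalisers, in particular each functor $X\mapsto\bigotimes_iX(A_i)$. So each $\omega_\Oo$ descends uniquely to $Q$. The maps $\bigotimes_iq_{A_i}$ are epimorphisms. Therefore the axioms hold in $Q$, and a map of collections from $Q$ to an operad is an operad map as soon as its composite with $q$ is one. Thus the coequaliser is created.\end{proof}

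\begin{rmk}\label{extensional}Strong extensionality \cite[Definition 3.13]{Be} requires an active morphism to be determined up to isomorphism by its source and its fibres. It thus forces every active morphism out of an object of cardinality zero to be invertible. This fails in $\Theta_n$ for $n\geq2$, where all level trees of height less than $n$ have cardinality zero. Theorem \ref{monadicity} covers this case, that of $n$-operads.

We do not recover the formula for free operads in the proof of \cite[Theorem 3.18]{Be}, a sum over trees with a generator at every vertex. That formula needs modification: for $\CC=\Delta$ and one binary generator it is empty in arity three, since the cardinality doubles at each level, while the free operad has two elements there.\end{rmk}

\appendix

\section{Comparison with the original definitions}\label{conventions}

This appendix accounts for the two places where our definitions differ from those printed in \cite{Be}. The proofs above do not depend on it.

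\subsection{Nilobjects}A \emph{nilobject} is an object $N$ with $\el(N)=\emptyset$. In a chain, every object after a nilobject is a nilobject. Call a tree \emph{pruned} if no object other than its last one is a nilobject. Only pruned trees are admitted in \cite[Definition 3.4]{Be}. An active morphism $f:N\to N'$ between nilobjects then occurs in no tree, although every operad has a structure map $\mu_f:\Oo(N)\to\Oo(N')$.

\begin{exm}Let $\CC$ be the poset $U<N<N'$, in which all morphisms are active and only the identities are inert. With $\gamma(U)=\underline{1}$ and $\gamma(N)=\gamma(N')=\underline{0}$ it is a unital hypermoment category. Let $\EE$ be the poset $0<1$, with the minimum as tensor product.

An operad is given by $\Oo(U)=1$ and values $\Oo(N)\leq\Oo(N')$, so there are three. A monoid on pruned trees has $X(1_U)=1$, and its value at a tree depends only on the last object of the tree, which active morphisms preserve. The values at $U\to N$ and $U\to N'$ are therefore arbitrary, and there are four monoids. Both categories are posets, so they are not equivalent.\end{exm}

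Assume now that all active morphisms between nilobjects are invertible. This holds in $\Gamma$, in $\Delta$, in the dendroidal category and, by Remark \ref{extensional}, in every strongly extensional category. For a tree $t$ of length $n$ with first nilobject $A_i$ put
$$t^\circ=(A_0\to\cdots\to A_{i-1}\to A_n),$$
and put $t^\circ=t$ if there is no nilobject. Then $t$ is canonically isomorphic to $t^\circ$ followed by identities, which identifies $\Oo(t)$ with $\Oo(t^\circ)$.

A \emph{pruned monoid} is a presheaf on pruned trees and their active morphisms which satisfies Definition \ref{monoid}, each fibre $c_v\to t_v$ being replaced by $c_v\to t_v^\circ$. Some such replacement is needed already for $\Gamma$, where a cut of the pruned tree $\underline{1}\to\underline{2}\to\underline{1}\to\underline{1}$ has a fibre with target $\underline{1}\to\underline{0}\to\underline{0}$.

\begin{prp}If all active morphisms between nilobjects are invertible, then restriction is an equivalence from $\CC^+$-monoids to pruned monoids. Theorem \ref{main} then holds for pruned trees as well.\end{prp}

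\begin{proof}As before we may work over a collection $\Oo$. If a chain $a$ starts at a nilobject, then $m_a$ is an empty tensor product, hence the identity of $I$. In a $\CC^+$-monoid, apply (\ref{gen}) to $t^\circ$, cut into its single arrows followed by blocks of length zero. This gives $m_t=m_{t^\circ}$. So the restriction is a pruned monoid, it determines all $m_t$, and restriction is fully faithful.

Conversely, given a pruned monoid $X$, put $m_t=X(\kappa_{t^\circ})$. These maps form operations with $m_1=1$, and (\ref{nerve}) holds between pruned trees. We check (\ref{gen}) at a tree $t$ with blocks $a^1,\dots,a^k$. By naturality we may assume that the arrows of $t$ starting at nilobjects are identities. Deleting these arrows, and the blocks starting at nilobjects, changes neither side of the equation. Afterwards both $t$ and the tree of composites of its blocks are pruned, and the equation is an instance of the functoriality of $X$.\end{proof}

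\subsection{Equivariance}Let $f:A\to B$ be active, with fibres $U_\al\to B_\al$, and let $\sg$ and $\tau_\al$ be automorphisms of $A$ and $B_\al$. The axiom printed in \cite[Definition 2.10iii]{Be} reads
$$\Oo(\rho)\,\mu_f=\mu_{f\sg^{-1}}\Big(\Oo(\sg)\otimes\bigotimes\nolimits_\al\Oo(\tau_\al)\Big),$$
where $\rho$ is any automorphism of $B$ whose image in $\Gamma$ is the wreath product of $\gamma(\sg)$ and the $\gamma(\tau_\al)$. Definition \ref{operad}iii has the subscript $\rho f\sg^{-1}$, takes for $\tau_\al$ the isomorphisms which $(\sg,\rho)$ induces on fibres, and allows isomorphisms between distinct objects.

The comparison with $\CC^+$-monoids forces this reading. Here, as in \cite{Be}, the multiplication attached to a monoid is $\mu_f=X(\kappa_{(c,f)})$, and it satisfies Definition \ref{operad}iii because $X$ is a functor. It need not satisfy the printed equation. For $\CC=\Gamma$, take $f=1_A$ and $\tau_\al=1$, so that $\rho=\sg$, and insert units in the factor $\Oo(f)$. The left side becomes $\Oo(\sg)$. By axioms (iii) and (i) the right side becomes the identity. The printed equation would thus exclude every symmetric operad on which some permutation acts non-trivially.

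Nor can $\rho$ be an arbitrary lift, even with the corrected subscript. Taking for $f$ a corolla, and $\sg=1$, $\tau=1$, would force every automorphism in the kernel of $\gamma$ to act trivially. But if $\CC$ is a group $G$, viewed as a category whose only object is a unit, then $\CC^+$-monoids are ordinary monoids with an arbitrary action of $G$ by automorphisms.

\end{document}
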